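\documentclass[]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{indentfirst}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\subjclass[2020]{Primary 57K45; Secondary 57K12.}
\keywords{Triple point number, surface knot, connected sum, ribbon surface, quandle, coloring}

\title[Non-additivity of the triple point number and colorings]
{Non-additivity of the triple point number of orientable surface knots and quandle colorings}
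\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The triple point number is the counterpart for surface knots of the crossing number of classical knots. We prove that it is not additive under connected sum of orientable surface knots, and that the defect can be arbitrarily large. In particular, there is a knotted torus that has a triple point in every diagram, but becomes a ribbon surface after trivial handles are added. The proof rests on a lower bound for the triple point number obtained by counting colorings, and on bordisms of colored twist spun knots.
\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface link} we mean a closed smooth surface in $\R^4\subset S^4$, and by a {\it surface knot} a connected one. Unless we say otherwise, both are oriented. The {\it triple point number} $t(\mK)$ of a surface link $\mK$ is the least number of triple points in a generic projection to $\R^3$ of a surface isotopic to $\mK$. It plays the role that the crossing number plays for classical knots. It vanishes for {\it ribbon} surface links, that is, for those obtained from a trivial link of 2-spheres by surgery along 1-handles; see \cite{Yaj64, Kam-book}.

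Placing two diagrams side by side shows that $t(\mK \# \mK') \leq t(\mK) + t(\mK')$. As for the crossing number, a basic problem is whether equality always holds. Satoh \cite{Sat-add}, building on work of Viro \cite{Viro}, showed that it can fail when one summand is non-orientable. To our knowledge, the problem has remained open for orientable surface knots. In this paper we answer it negatively. Let $T$ denote the unknotted torus, and $\#_k T$ the unknotted surface of genus $k$.

\begin{theorem}
\label{thm: main}
For every integer $n \geq 1$, there exist an orientable surface knot $\mK_n$ of genus $n$ and an integer $k$ such that
\[
t(\mK_n) \geq \frac{n}{4} \qquad \text{and} \qquad t\bigl(\mK_n \# (\#_k T)\bigr) = 0 .
\]
In particular, the triple point number of orientable surface knots is not additive under connected sum, and the defect is unbounded.
\end{theorem}

The usual lower bounds for $t(\mK)$ come from quandle cocycle invariants \cite{CJKLS, SS04}. They cannot give Theorem~\ref{thm: main}, because they do not change under connected sum with $T$. We follow instead the strategy by which Sato and Tanaka \cite{ST22} bounded the bridge number: we compare a number of colorings with an Euler characteristic count on the surface. The number of colorings is insensitive to connected sum with $T$, but the resulting bound is not.

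Let $G(\mK)$ be the group of $\mK$. For a finite $G(\mK)$-module $N$, we write $\#\Col_N(\mK)$ for the number of colorings of $\mK$ twisted by $N$; see Definition~\ref{def: col}.

\begin{theorem}
\label{thm: lower bound}
For any surface knot $\mK$ and any finite $G(\mK)$-modules $0 \neq V \subset N$, we have
\[
2\, t(\mK) \geq \log_{\# V} \left( \frac{\# \Col_{N/V}(\mK)}{\# \Col_N(\mK)} \right) + \frac{\chi(\mK)}{2}.
\]
\end{theorem}

The closest earlier estimates are those of Kamada \cite{Kam93} and Kawauchi \cite{Kaw02}, which use the homology of the infinite cyclic cover. On the algebraic side, Theorem~\ref{thm: lower bound} is a counting form of the familiar bound for the deficiency of a group by cohomology with twisted coefficients; compare \cite{Swan}.

Let $\mS_m(K)$ denote the $m$-twist spin of a classical knot $K$. Our surface $\mK_n$ is obtained from the connected sum of the spun torus knot $\mS_0(T_{5,6})$ and $n$ copies of the 2-twist spun figure-eight knot by surgery along $n$ explicit 1-handles. It has the following properties.

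\begin{theorem}
\label{thm: examples}
For every $n \geq 1$, the surface knot $\mK_n$ has genus $n$, and
\begin{enumerate}
\item there are finite $G(\mK_n)$-modules $V \subset N$ such that $\# V = 5^4$ and
\[
\# \Col_{N/V}(\mK_n) \geq 5^{6n-4} \cdot \# \Col_N(\mK_n),
\]
\item $\mK_n \# (\#_k T)$ is ribbon for some $k$.
\end{enumerate}
\end{theorem}

These two theorems give Theorem~\ref{thm: main}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
By Theorem~\ref{thm: lower bound} and Theorem~\ref{thm: examples}(1),
\[
2\, t(\mK_n) \geq \frac{6n-4}{4} + (1-n) = \frac{n}{2}.
\]
By Theorem~\ref{thm: examples}(2), we have $t(\mK_n \# (\#_k T)) = 0$ for some $k$.
\end{proof}

We mention three consequences. First, taking $k$ minimal, we find an orientable surface knot $\mK$ with $t(\mK) > 0$ and $t(\mK \# T) = 0$. Second, additivity also fails for summands that both have positive triple point number. Indeed, $\mS_2(T_{2,3})$ has a non-trivial cocycle invariant and triple point number four \cite{CJKLS, SS04}. Hence $\mK' = \mS_2(T_{2,3}) \# (\#_k T)$ satisfies $t(\mK') > 0$, while $t(\mK_n \# \mK') \leq 4 \leq t(\mK_n)$ for $n \geq 16$ and $k$ as in Theorem~\ref{thm: main}. Third, the torus $\mK_1$ is not ribbon, although it becomes ribbon after trivial handles are added. It is thus a counterexample to the assertion of \cite{Kaw-stable} that every stably ribbon surface link is ribbon.

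Our argument gives no explicit value of $k$. It also uses handles in an essential way, and so it does not decide additivity in the case where both summands are 2-spheres.

\section{Twisted colorings of broken surface diagrams}

In this section, we define twisted colorings and count the equations that a diagram imposes on them. This leads to Theorem~\ref{thm: lower bound}.

\subsection{A review of diagrams and quandles}
We refer to \cite{CS-book, Kam-book} for the material of this subsection.

A {\it quandle} is a set $X$ with an operation $*$ such that $a*a=a$ and each map $a \mapsto a*b$ is an automorphism of $(X,*)$. Compositions of these maps and their inverses are called {\it inner automorphisms}. Every group is a quandle under $a*b=bab^{-1}$. The {\it dihedral kei} $R_5$ is $\Z/5$ with $i*j=2j-i$. It is isomorphic to the quandle of reflections in the dihedral group $D_5$ of order ten. Its automorphisms are the invertible affine maps, and the inner ones are the maps $i \mapsto \pm i + j$.

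A {\it broken surface diagram} of a surface link $\mL$ is a generic projection to $\R^3$, cut along the lower sheet of each double curve. The pieces are called {\it sheets}. The group $G(\mL)$ has a Wirtinger presentation with one meridian $x_i$ for each sheet. Along each double curve there is a relation
\begin{equation}
\label{eq: wirtinger}
x_k = x_j x_i x_j^{-1},
\end{equation}
where $j$ is the upper sheet, and $i$ and $k$ are the lower sheets, ordered by the coorientation of the sheet $j$. An {\it $X$-coloring} assigns an element $a_i \in X$ to each sheet so that $a_k=a_i*a_j$ along each double curve.

The {\it knot quandle} $Q(\mL)$ consists of the homotopy classes of paths in the exterior of $\mL$ from the base point to the boundary. The group $G(\mL)$ acts on it from the left. Each $q \in Q(\mL)$ determines a meridian $\mu(q) \in G(\mL)$, and
\[
\mu(gq)=g\mu(q)g^{-1}, \qquad q*q'=\mu(q')q .
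\]
Thus $G(\mL)$ acts by inner automorphisms. If $\mL$ is a knotted 2-sphere, then the action is transitive and the stabilizer of $q$ is generated by $\mu(q)$. The $X$-colorings of any diagram of $\mL$ correspond to the homomorphisms $Q(\mL) \to X$.

\subsection{Twisted colorings}
Let $\mK$ be a surface knot, and let $N$ be a finite left $G(\mK)$-module.

\begin{defi}
\label{def: col}
An {\it $N$-twisted coloring} of a diagram of $\mK$ assigns an element $v_i \in N$ to each sheet so that
\begin{equation}
\label{eq: col}
v_k = x_j v_i + (1-x_k) v_j
\end{equation}
for each relation \eqref{eq: wirtinger}. These colorings form a finite abelian group $\Col_N(\mK)$.
\end{defi}

If $H$ is the image of $G(\mK)$ in $\mathrm{Aut}(N)$, these are the colorings by the finite quandle $N \rtimes H$ that lie over the given coloring by $H$. Equivalently, they are the maps $d \colon G(\mK) \to N$ satisfying $d(gh)=d(g)+g\,d(h)$, where $v_i=d(x_i)$. Hence $\Col_N(\mK)$ does not depend on the diagram, and it can be computed from any presentation of $G(\mK)$.

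\subsection{Proof of Theorem~\ref{thm: lower bound}}

The geometric input is the following count.

\begin{lem}
\label{lem: count}
Suppose that a surface knot $\mK$ of genus $g$ has a diagram with $s$ sheets and $t$ triple points. Then the number $r$ of distinct non-trivial relations \eqref{eq: wirtinger} satisfies
\[
r - s \leq 2t + g - 1.
\]
\end{lem}

\begin{proof}
Let $\Lambda \subset \mK$ be the closure of the set of points that are not highest in their fiber under the projection. The sheets correspond to the components of $\mK \setminus \Lambda$. The set $\Lambda$ is the disjoint union of some circles and a graph. The graph has one 4-valent vertex for each triple point, namely its lowest preimage, and one 1-valent vertex for each branch point. The middle preimage of a triple point is an ordinary point of $\Lambda$.

Along a circle or an open edge of $\Lambda$, the two lower sheets do not change. The upper sheet can change only where the corresponding upper point meets $\Lambda$. At such a place the lower point is the lowest preimage of a triple point, and so it is a vertex. Therefore each circle and each edge gives a single relation. If an edge ends at a branch point, then its three sheets coincide, and its relation is trivial. The other edges have both ends at 4-valent vertices, so there are at most $2t$ of them.

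Form a graph $\Delta$ whose vertices are the sheets. For each circle of $\Lambda$, and for each of the at most $2t$ edges just mentioned, join the two adjacent sheets by an edge. Since $\mK$ is connected, so is $\Delta$, and hence
\[
r-s+1 \leq b_1(\Delta).
\]
Now collapse the edges of $\Delta$ that do not come from circles. This lowers $b_1$ by at most $2t$. The result is the graph $\Delta_0$ dual to a system of disjoint circles on $\mK$. The circles corresponding to the edges outside a spanning tree of $\Delta_0$ do not jointly separate $\mK$, so there are at most $g$ of them. Thus $b_1(\Delta_0) \leq g$, and $b_1(\Delta) \leq 2t+g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lower bound}]
Take a diagram with $t(\mK)$ triple points, and let $r$ and $s$ be as in Lemma~\ref{lem: count}. For each finite $G(\mK)$-module $M$, the equations \eqref{eq: col} exhibit $\Col_M(\mK)$ as the kernel of a homomorphism $\delta_M \colon M^s \to M^r$ that is natural in $M$. The snake lemma gives an exact sequence
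\[
0 \to \Col_V(\mK) \to \Col_N(\mK) \to \Col_{N/V}(\mK) \to \operatorname{coker} \delta_V .
\]
Since $\# \operatorname{coker} \delta_V = (\# V)^{r-s} \cdot \# \Col_V(\mK)$, we obtain
\[
\# \Col_{N/V}(\mK) \leq (\# V)^{r-s} \cdot \# \Col_N(\mK).
\]
By Lemma~\ref{lem: count}, we have $r-s \leq 2t(\mK) - \chi(\mK)/2$, and the theorem follows.
\end{proof}

\section{Colored bordism and trivial handles}
\label{sec: bordism}

In this section, we give a criterion for a surface knot to become ribbon after trivial handles are added. Bordism of colored diagrams goes back to Fenn, Rourke and Sanderson \cite{FRS07} and to Carter, Kamada and Saito \cite{CKS01}. We use a version defined by elementary moves.

\subsection{A review of 1-handles}
All 1-handles are compatible with the orientation. We write $\mL+h$ for the result of surgery on $\mL$ along a 1-handle $h$. If the core of $h$ is joined to the base point, its two halves give a pair $(q_1,q_2)$ of elements of $Q(\mL)$. This pair is well defined up to the diagonal action of $G(\mL)$, and every pair arises from some 1-handle. The quandle $Q(\mL+h)$ is obtained from $Q(\mL)$ by imposing $q_1=q_2$, and the group $G(\mL+h)$ from $G(\mL)$ by imposing $\mu(q_1)=\mu(q_2)$. In particular, a coloring $C$ of $\mL$ extends to $\mL+h$ if and only if $C(q_1)=C(q_2)$, and the extension is unique.

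We need the following case of Boyle's classification of 1-handles.

\begin{lem}[\cite{Boy88}]
\label{lem: Boyle}
If $\mK$ is a surface knot and $h$ is a 1-handle with $q_1=q_2$ in $Q(\mK)$, then $\mK+h$ is isotopic to $\mK \# T$.
\end{lem}

\subsection{Colored bordism}
Let $X$ be a quandle, not necessarily finite. We consider $X$-colored surface links up to isotopy, and we allow the empty link.

\begin{defi}
For $X$-colored surface links, we write $\mL \to \mL'$ if $\mL'$ is obtained from $\mL$ by one of the following moves:
\begin{itemize}
\item adding a small round 2-sphere, with either orientation and any color, away from a diagram of $\mL$;
\item surgery along a 1-handle over which the coloring extends.
\end{itemize}
We write $\mL \Rightarrow \mL'$ for a finite, possibly empty, sequence of such moves. The equivalence relation generated by these moves is called {\it bordism}. We denote the set of its classes by $\Omega(X)$, and the class of $\mL$ with the coloring $C$ by $[\mL,C]$.
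\end{defi}

Placing diagrams side by side makes $\Omega(X)$ a commutative monoid, whose zero is the class of the empty link. A quandle homomorphism $X \to Y$ induces a homomorphism $\Omega(X) \to \Omega(Y)$. A colored link $\mL$ satisfies $\emptyset \Rightarrow \mL$ if and only if it is ribbon. In particular, a ribbon link with any coloring represents zero. A connected sum is obtained from a split union by a 1-handle, so its class is the sum of the classes of its summands.

\begin{lem}
\label{lem: inner}
If $\varphi$ is an inner automorphism of $X$, then $[\mL,\varphi \circ C]=[\mL,C]$.
\end{lem}

\begin{proof}
Add a small sphere colored by $a \in X$, and sweep it over the diagram of $\mL$ until it encloses that diagram. For one orientation of the sphere, this applies $*a$ to all the colors of $\mL$. The projection of the sphere is now disjoint from that of $\mL$, so we may lower the sphere in the fourth coordinate. Sweep it back under the diagram, which does not change the colors of $\mL$, and delete it.
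\end{proof}

\begin{lem}
\label{lem: commute}
If $\mL \to \mL_1$ and $\mL \Rightarrow \mL'$, then there is a colored link $\mL_1'$ such that $\mL' \to \mL_1'$ and $\mL_1 \Rightarrow \mL_1'$.
\end{lem}

\begin{proof}
Each move takes place in an arbitrarily small neighborhood of a point or an arc. By general position, two moves on the same link can be made disjoint. They can then be performed in either order, with the same colored result. Apply this successively to the moves in $\mL \Rightarrow \mL'$.
\end{proof}

A surface knot $\mK$ has a tautological coloring by $Q(\mK)$, namely the identity map.

\begin{prop}
\label{prop: stable}
If a surface knot $\mK$ satisfies $[\mK,\mathrm{id}]=0$ in $\Omega(Q(\mK))$, then $\mK \# (\#_k T)$ is ribbon for some $k$.
\end{prop}

\begin{proof}
Call a $Q(\mK)$-colored link $(\mL',C)$ {\it good} if $\mL'$ is isotopic to $\mK \# (\#_k T)$ for some $k \geq 0$ and $C \colon Q(\mL') \to Q(\mK)$ is an isomorphism.

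We first show that if $\mL'$ is good and $\mL' \to \mL_1'$, then $\mL_1' \Rightarrow \mL''$ for some good $\mL''$. Suppose that the move is surgery along a 1-handle. Then $C(q_1)=C(q_2)$, and so $q_1=q_2$. The knot quandle does not change, and $\mL_1'$ is itself good by Lemma~\ref{lem: Boyle}. Suppose next that the move adds a sphere of color $a$. Join this sphere to $\mL'$ by a 1-handle whose core misses the interior of the small 3-ball bounded by the sphere, and reaches $\mL'$ along the path $C^{-1}(a)$. The coloring extends over this handle. The surgery only pushes out a finger from $\mL'$, so the result is good.

Now let $\mathcal{G}$ be the set of colored links $\mL$ such that $\mL \Rightarrow \mL'$ for some good $\mL'$, and suppose that $\mL \to \mL_1$. If $\mL_1 \in \mathcal{G}$, then clearly $\mL \in \mathcal{G}$. If $\mL \in \mathcal{G}$, then $\mL_1 \in \mathcal{G}$ by Lemma~\ref{lem: commute} and the previous paragraph. Thus $\mathcal{G}$ is a union of bordism classes. It contains $(\mK,\mathrm{id})$, and hence it contains the empty link. This means that $\emptyset \Rightarrow \mK \# (\#_k T)$ for some $k$.
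\end{proof}

\section{Colorings of twist spun knots with 1-handles}
\label{sec: examples}

In this section, we construct the surface knots $\mK_n$ and prove Theorem~\ref{thm: examples}.

\subsection{The construction}
Let $\mB=\mS_0(T_{5,6})$. Like every spun knot, it is ribbon. Its group is that of the torus knot,
\[
\Gamma=\langle a,b \mid a^5=b^6 \rangle .
\]
The element $c=a^5$ is central. The element $x=ab^{-1}$ is a meridian, and $\lambda=cx^{-30}$ is the corresponding longitude of $T_{5,6}$; see \cite[Chapter~3]{BZ}. We orient $\mB$ so that $x$ is positive.

Let $E$ be the figure-eight knot, and let $\mA=\mS_2(E)$. By Zeeman's theorem \cite{Zee65}, $\mA$ is fibered, with fiber the punctured lens space $L(5,2)$ and monodromy the covering involution. Thus
\[
G(\mA)=\langle x,u \mid u^5=1,\ xux^{-1}=u^{-1} \rangle ,
\]
where $x=\mu(q_0)$ for an element $q_0 \in Q(\mA)$. The quandle $Q(\mA)$ consists of the five elements $u^jq_0$, and
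\[
C_0 \colon Q(\mA) \to R_5, \qquad C_0(u^jq_0)=j,
\]
is an isomorphism.

Form the connected sum of $\mB$ and $n$ copies of $\mA$, identifying the meridians called $x$. We write $u_i$ for the element $u$ of the $i$-th copy, and $q_0$ for the common element of the knot quandles with $\mu(q_0)=x$.

\begin{defi}
The surface knot $\mK_n$ is obtained from this connected sum by surgery along disjoint 1-handles $h_1,\ldots,h_n$, where $h_i$ corresponds to the pair
\[
(cu_iq_0,\ u_i^2q_0).
\]
\end{defi}

The genus of $\mK_n$ is $n$. Since $\mu(u_i^jq_0)=u_i^{2j}x$ and $c$ commutes with $x$, the handle $h_i$ imposes the relation $cu_i^2c^{-1}=u_i^4$. As $u_i^5=1$, this is equivalent to $cu_ic^{-1}=u_i^2$. Hence
\begin{equation}
\label{eq: group}
G(\mK_n)=\bigl\langle \Gamma, u_1,\ldots,u_n \bigm| u_i^5=1,\ xu_ix^{-1}=u_i^{-1},\ cu_ic^{-1}=u_i^2 \bigr\rangle .
\end{equation}
In $Q(\mK_n)$ we have $u_i^2q_0=cu_iq_0=u_i^2cq_0$, and so $cq_0=q_0$. It follows that
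\begin{equation}
\label{eq: doubling}
c\,(u_i^jq_0)=u_i^{2j}q_0 \qquad \text{for all $j \in \Z/5$}.
\end{equation}

\subsection{Counting twisted colorings}
By \eqref{eq: group}, there is a retraction $G(\mK_n) \to \Gamma$ that kills all the $u_i$. We use it to regard $\Gamma$-modules as $G(\mK_n)$-modules. For a $\Gamma$-module $M$, put
\[
M^{\circ}=\{ v \in M \mid 5v=0,\ xv=-v,\ cv=2v \}.
\]
The three relations in \eqref{eq: group} say that a twisted coloring $d$ must satisfy $d(u_i) \in M^{\circ}$, and they impose no other condition. Therefore, for finite $M$,
\begin{equation}
\label{eq: count}
\# \Col_M(\mK_n)=\# \Col_M(\mB) \cdot (\# M^{\circ})^n .
\end{equation}

We obtain the module $V$ from a pair of companion matrices, as in Levelt's description of hypergeometric groups \cite{BH89}.

\begin{lem}
\label{lem: V}
The group $\Gamma$ acts linearly on $V=\F_5^4$ so that $c$ acts as the scalar $2$, and $x$ is diagonalizable with eigenvalues $-1,-1,-1,1$.
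\end{lem}

\begin{proof}
Let $M_a$ and $M_b$ be the companion matrices over $\F_5$ of $(z-2)^4$ and $z^4+3z^2+4$, respectively. In $\F_5[z]$ we have
\[
(z-2)^5=z^5-2, \qquad (z^2-3)(z^4+3z^2+4)=z^6-2 .
\]
Hence $M_a^5=M_b^6=2I$. So $a \mapsto M_a$, $b \mapsto -M_b$ defines an action of $\Gamma$ in which $c$ acts as $2$.

The matrices $M_a$ and $M_b$ differ in only one column, so $M_aM_b^{-1}-I$ has rank one. Moreover, $\det M_a=1$ and $\det M_b=-1$. Thus $M_aM_b^{-1}$ is diagonalizable with eigenvalues $1,1,1,-1$. Finally, $x$ acts as $-M_aM_b^{-1}$.
\end{proof}

\begin{lem}
\label{lem: N}
There is a finite $\Gamma$-module $N \supset V$ such that $\#(N/V)^{\circ}=5^6 \cdot \# N^{\circ}$.
\end{lem}

\begin{proof}
Let $P=\langle x,\lambda \rangle=\langle x,c \rangle \cong \Z^2$. We first find a finite quotient $H$ of $\Gamma$ such that the action on $V$ factors through $H$, and the kernel of $P \to H$ consists of fifth powers of elements of $P$.

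Since $T_{5,6}$ is fibered, $\Gamma=\Gamma' \rtimes \langle x \rangle$. Here $\Gamma'$ is the free fundamental group of the fiber, and $\lambda=\prod_j [\alpha_j,\beta_j]$ for a suitable basis $\{\alpha_j,\beta_j\}$ of $\Gamma'$. Let $W$ be the largest quotient of $\Gamma'$ of exponent five and nilpotency class two. It is finite. The element $\lambda$ has order five in $W$, as one sees by sending $\alpha_1,\beta_1$ to generators of the Heisenberg group over $\F_5$ and the other basis elements to $1$. Choose a positive multiple $m$ of $5$ such that $x^m$ acts trivially on $W$. If $x^i\lambda^j$ is trivial in $W \rtimes \Z/m$, then $5$ divides $i$ and $j$. So we may take $H$ to be the image of $\Gamma$ in $(W \rtimes \Z/m) \times \mathrm{GL}(V)$.

Let $\overline{P}$ be the image of $P$ in $H$. Consider the commutative ring $R=(\Z/25)[\overline{P}]$ and its ideal $\fm=(5,x+1,c-2)$. We claim that
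\[
x \mapsto -(1+\varepsilon_1), \qquad c \mapsto 7(1+\varepsilon_2)
\]
defines a surjection from $R$ onto $\Z[\varepsilon_1,\varepsilon_2]/(5,\varepsilon_1,\varepsilon_2)^2$. Indeed, suppose that $x^ic^j$ is trivial in $H$. Then $5$ divides $i$ and $j$, so $(1+\varepsilon_1)^i(1+\varepsilon_2)^j=1$. The action on $V$ shows that $(-1)^i7^j \equiv 1 \pmod 5$. Since $7^2 \equiv -1 \pmod{25}$, the number $(-1)^i7^j$ is congruent to $\pm1$ or $\pm7$ modulo $25$, and hence to $1$. This proves the claim. It follows that $R/\fm=\F_5$ and $\dim \fm/\fm^2=3$. Therefore
\[
\dim_{\F_5} \Ext^1_R(R/\fm,R/\fm)=3 .
\]

Identify $V$ with the subgroup $5(\Z/25)^4$ of $(\Z/25)^4$. Let $N$ be the group of all maps $H \to (\Z/25)^4$, on which $H$ acts by $(gf)(h)=f(hg)$. Then $v \mapsto (h \mapsto hv)$ embeds $V$ in $N$ as a submodule. As an $R$-module, $N$ is finitely generated and free. The ring $R$ is self-injective, being the group ring of a finite group over $\Z/25$. Hence $\Ext^1_R(R/\fm,N)=0$. Since $M^{\circ}=\mathrm{Hom}_R(R/\fm,M)$ for $M=V$, $N$ and $N/V$, we get an exact sequence
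\[
0 \to V^{\circ} \to N^{\circ} \to (N/V)^{\circ} \to \Ext^1_R(R/\fm,V) \to 0 .
\]
By Lemma~\ref{lem: V}, the $R$-module $V$ is the direct sum of $(R/\fm)^3$ and a module on which $x+1$ is invertible. The latter contributes nothing to the first and last terms. These terms therefore have orders $5^3$ and $5^9$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: examples}(1)]
Let $d \in \Col_V(\mB)$. Since $c$ is central in $\Gamma$, we have $(c-1)d(g)=(g-1)d(c)$ for all $g \in \Gamma$. As $c-1$ is the identity on $V$, the coloring $d$ is determined by $d(c)$. Thus the kernel $\Col_V(\mB)$ of $\Col_N(\mB) \to \Col_{N/V}(\mB)$ has at most $5^4$ elements, and
\[
\# \Col_{N/V}(\mB) \geq 5^{-4} \cdot \# \Col_N(\mB).
\]
Combining this with \eqref{eq: count} and Lemma~\ref{lem: N} gives the assertion.
\end{proof}

\subsection{Bordisms of colored twist spun knots}
It remains to verify the hypothesis of Proposition~\ref{prop: stable} for $\mK_n$. We do this by twist spinning cobordisms of colored classical links.

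Let $\Pi_2(R_5)$ be the set of $R_5$-colored oriented classical link diagrams modulo Reidemeister moves, births and deaths of trivial circles, and oriented saddle moves between arcs of the same color. It is an abelian group under split union. The inverse of a colored link is its mirror image with the orientation reversed. Inner automorphisms of $R_5$ act trivially on $\Pi_2(R_5)$, by the argument of Lemma~\ref{lem: inner}. This group is the second homotopy group of the quandle space of $R_5$, and it was computed by Nosaka.

\begin{lem}[\cite{Nos11}]
\label{lem: Nosaka}
The group $\Pi_2(R_5)$ is isomorphic to $\Z/5$.
\end{lem}

By a {\it tangle} we mean an oriented 1-manifold $\tau \subset B^3$ that consists of an arc joining the two poles and possibly some circles. Write $S^4=(B^3 \times S^1) \cup (S^2 \times D^2)$. The 2-twist spin $\mS_2(\tau)$ is the union of $\partial\tau \times D^2$ and the surface swept out by $\tau$ as it turns twice about the axis of $B^3$ while going around $S^1$. By van Kampen's theorem, its group is obtained from $\pi_1(B^3 \setminus \tau)$ by making the square of the meridian at a pole central.

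An $R_5$-coloring is the same as a homomorphism to $D_5$ that sends meridians to reflections. Hence every $R_5$-coloring of $\tau$ extends uniquely to $\mS_2(\tau)$; for knots, see also \cite{AS05, ST22}.

\begin{lem}
\label{lem: spin}
If two $R_5$-colored tangles $\tau_1$ and $\tau_2$ are related by isotopies, births, deaths and saddle moves as above, then $\mS_2(\tau_1)$ and $\mS_2(\tau_2)$ represent the same element of $\Omega(R_5)$.
\end{lem}

\begin{proof}
An isotopy of tangles gives an isotopy of their twist spins. For the other moves, write $S^1$ as the union of two arcs $J_1$ and $J_2$ that meet only at their end points.

Suppose that $\tau_2$ is obtained from $\tau_1$ by the birth of a circle, bounding a small disk $D$. The disk sweeps out a solid torus $D \times S^1$. Thus $\mS_2(\tau_2)$ is obtained from $\mS_2(\tau_1)$ by adding the trivial sphere $\partial(D \times J_1)$ and then performing surgery along the 1-handle $D \times J_2$. Both moves respect the colorings.

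Suppose that $\tau_2$ is obtained by a saddle move along a band $\beta=I \times I$, where $\partial I \times I \subset \tau_1$ and $I \times \partial I \subset \tau_2$. The band sweeps out a copy of $\beta \times S^1$. The part $\beta \times J_1$ is a 1-handle on $\mS_2(\tau_1)$, attached along $\partial I \times I \times J_1$. The part $\beta \times J_2$ is a 1-handle on $\mS_2(\tau_2)$, attached along $I \times \partial I \times J_2$. The two surgeries produce the same surface, which consists of the sweep of $\tau_2$ over $J_1$, the sweep of $\tau_1$ over $J_2$, the disks $\beta \times \partial J_1$, and $\partial\tau_1 \times D^2$. The colorings extend over both handles, because the band joins arcs of the same color. The two extensions coincide, since they induce the same homomorphism on the complement of the sweep of $\tau_1 \cup \beta$.
\end{proof}

For an $R_5$-coloring $C$, let $2C$ denote its composition with $j \mapsto 2j$.

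\begin{prop}
\label{prop: relations}
In $\Omega(R_5)$, we have
\[
5[\mA,C_0]=0 \qquad \text{and} \qquad [\mA,C_0]+[\mA,2C_0]=0 .
\]
\end{prop}

\begin{proof}
Let $\tau_E$ be the knotted arc whose closure is $E$. We may take $q_0$ to be the element at a pole. Then $C_0$ is the extension of a non-trivial coloring $C$ of $\tau_E$ whose end arcs have color $0$. We also regard $C$ as a coloring of $E$. We first show that
\begin{equation}
\label{eq: classical}
5[E,C]=0 \qquad \text{and} \qquad [E,C]+[E,2C]=0 \qquad \text{in $\Pi_2(R_5)$}.
\end{equation}

The first equality follows from Lemma~\ref{lem: Nosaka}. For the second, recall that there is a diffeomorphism $f$ of $(S^3,E)$ that reverses the orientations of both $S^3$ and $E$. Hence $-[E,C]=[E,C \circ f_*]$. The map $f$ lifts to an orientation reversing diffeomorphism of the double branched cover $L(5,2)$. The lift acts on $H_1(L(5,2))=\Z/5$ as multiplication by some $e$. It changes the sign of the linking form, so $e^2=-1$, that is, $e=\pm2$. A homomorphism to $D_5$ given by a coloring is determined, up to conjugation, by the map $H_1(L(5,2)) \to \Z/5$ that it induces. Thus $C \circ f_*$ and $2C$ differ by an inner automorphism of $R_5$. This proves \eqref{eq: classical}.

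Now let $C_1,\ldots,C_l$ be either of the two lists $C,C,C,C,C$ and $C,2C$. Stack $l$ copies of $\tau_E$ with these colorings along the axis, and call the result $\tau$. Then $\mS_2(\tau)$ is the connected sum of $l$ copies of $\mA$, colored by the extensions of $C_1,\ldots,C_l$. On the other hand, $l$ saddle moves between arcs of color $0$ turn $\tau$ into the split union of an unknotted arc and the colored knots $(E,C_1),\ldots,(E,C_l)$. By \eqref{eq: classical}, further moves remove these knots. The 2-twist spin of an unknotted arc is a trivial sphere. Lemma~\ref{lem: spin} therefore shows that $\mS_2(\tau)$ represents zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: examples}(2)]
Put $Q=Q(\mK_n)$, and define homomorphisms $\iota_i \colon R_5 \to Q$ by $\iota_i(j)=u_i^jq_0$. Let
\[
\omega_i=[\mA,\iota_i \circ C_0] \in \Omega(Q).
\]
The tautologically colored knot $\mK_n$ is obtained by 1-handle surgeries from the split union of $\mB$ and the $n$ copies of $\mA$, where the $i$-th copy is colored by $\iota_i \circ C_0$. Since $\mB$ is ribbon, it represents zero. Hence
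\[
[\mK_n,\mathrm{id}]=\omega_1+\cdots+\omega_n .
\]

By \eqref{eq: doubling}, the colorings $\iota_i \circ 2C_0$ and $\iota_i \circ C_0$ differ by the action of $c$, which is an inner automorphism of $Q$. So $[\mA,\iota_i \circ 2C_0]=\omega_i$ by Lemma~\ref{lem: inner}. Applying $\iota_i$ to Proposition~\ref{prop: relations}, we obtain $5\omega_i=0$ and $2\omega_i=0$. Therefore
\[
\omega_i=\omega_i+2\omega_i+2\omega_i=5\omega_i=0 .
\]
Thus $[\mK_n,\mathrm{id}]=0$, and Proposition~\ref{prop: stable} completes the proof.
\end{proof}

\end{document}
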